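\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Dimension and Regularity of Loewner Curves Driven by Semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the chordal Loewner equation driven by a semimartingale
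\[
W_t=\int_0^t\sqrt{\kappa_s}\,dB_s+\int_0^t\mu_s\,ds,\qquad
a\le\kappa_s\le b<8,
\]
where $\kappa$ is an arbitrary progressively measurable process and the drift
has finite energy. We prove that the Hausdorff dimension of the trace lies
between $1+a/8$ and $1+b/8$, and that its H\"older and variation exponents are
at least as good as those of SLE$_b$. All these bounds are optimal. For
continuous $\kappa$ the dimension equals $1+\max\kappa/8$, and this formula can
fail without continuity.
\end{abstract}

\textbf{MSC-classification}: 60J67, 60G44, 30C55

\section{Introduction}

Let $\HH$ be the upper half-plane. A continuous real function $W$ with $W_0=0$
determines conformal maps $g_t:H_t\to\HH$ through the Loewner equation
\begin{equation}
\partial_tg_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z. \label{LE}
\end{equation}
The chain $(g_t)$ is generated by a curve $\gamma$, called its trace, if $H_t$
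is the unbounded component of $\HH\setminus\gamma[0,t]$ for all $t$. The choice
$W=\sqrt\kappa B$, with $B$ a Brownian motion, gives the process SLE$_\kappa$ of
Schramm \cite[2000]{Sc}.

For constant $\kappa<8$ the size of the trace is well understood. Rohde \&
Schramm \cite[2005]{RS} proved that it exists and has dimension at most
$1+\kappa/8$, and Beffara \cite[2008]{Be} proved equality. By the work of Lind
\cite[2008]{Li} and Johansson Viklund \& Lawler \cite[2011]{JL}, its optimal
H\"older exponent on $[0,T]$ is
\begin{equation}
\alpha(\kappa)=\min\Big\{\frac12,\
1-\frac{\kappa}{24+2\kappa-8\sqrt{8+\kappa}}\Big\}. \label{alpha}
\end{equation}
Friz \& Tran \cite[2017]{FT} showed that it has finite $q$-variation for all
$q>1+\kappa/8$. Logarithmic refinements are due to Yuan \cite{Yu}.

Drivers with a random, time-dependent diffusivity $\kappa_t$ occur, for example,
in the stochastic Komatu--Loewner evolutions of \cite{CF}. Friz \& Shekhar
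\cite[2017]{FS} constructed the trace when the time reversal of $W$ is a
semimartingale with diffusivity bounded by a constant less than $2$. They also
pointed out that no comparison theorem reduces such questions to a constant
$\kappa$. Margarint, Shekhar \& Yuan \cite{MSY} then constructed the trace when
either $W$ or its time reversal is a semimartingale with $\kappa_t\le b<8$ and a
drift of finite energy. They treated bounded diffusivities with
$\inf\kappa_t>8$ as well.

These existence theorems leave a basic problem open. Suppose that the curve may
choose $\kappa_t\in[a,b]$ after looking at its own past. Can it become rougher
than SLE$_b$, or thinner than SLE$_a$? We show that it cannot. Almost surely,
\begin{equation}
1+\frac a8\le\dim\gamma[s,t]\le1+\frac b8\qquad\text{for all }s<t, \label{main}
\end{equation}
where $\dim$ is the Hausdorff dimension. Moreover, $\gamma$ has finite
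$q$-variation for $q>1+b/8$ and is H\"older continuous of every order below
$\alpha(b)$. These are Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} gives
the exact dimension for continuous $\kappa$, and Proposition \ref{Ex} shows that
this continuity cannot be dropped.

The classical proofs begin with the probability that the curve passes close to a
given point $z$. In our class this probability has no useful bound. Indeed,
follow $\sqrt bB$ until $\re g_t(z)=W_t$ and then freeze the driver. The trace
hits $z$ with positive probability, however small $b$ is. Correspondingly, the
SLE Green's function is not convex in the position of the driver, so lowering
$\kappa_t$ does not turn its martingale into a supermartingale.

Two arguments take the place of the one-point and two-point estimates. The first
shows that the missing convexity reappears after integration over $z$. The
integral involves the weight $|(g_t^{-1})'|^q$, whose logarithm is harmonic, and
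such a weight cannot concentrate in the sector where convexity fails (Lemma
\ref{hardy}). This gives first moment estimates in both directions. The second
argument derives the Hausdorff dimension from the lower first moment estimate
alone. It uses compactness of the set of admissible laws and a recursion over
time intervals, and requires no independence.

The closest earlier work is \cite{MSY}. There the choice of $\kappa_t$ is viewed
as a stochastic control, and derivatives are estimated by pointwise
supersolutions of the resulting Bellman equation. When the time reversal of $W$
is a semimartingale, the martingales of the backward SLE flow provide such
supersolutions. For a forward semimartingale the backward flow is unavailable,
and the example above shows the limits of a pointwise method. Our test functions
are the local martingales of \cite{RS}, but they satisfy the Bellman inequality
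only after integration. The integrated Green's function was used by Lawler \&
Sheffield \cite{LS} to construct the natural parametrization of SLE. The sums of
derivatives through which we measure the curve come from Lawler's proof
\cite{La09} of Beffara's theorem.

Section 2 fixes the setting and recalls some facts on Loewner chains. The two
first moment estimates are proved in Section 3. Section 4 contains the main
theorems and the example.

\section{Preliminaries}

We refer to \cite{La} for the background on conformal maps and on (\ref{LE}). A
point of $\HH$ is written $w=x+iy=re^{i\theta}$, and $dA$ is the area measure.
We put
\[
S=\sin^2\theta,\quad Z_t(z)=g_t(z)-W_t,\quad f_t(w)=g_t^{-1}(w+W_t),\quad
\Upsilon_t(z)=\frac{\im Z_t(z)}{|g_t'(z)|}.
\]
Thus $\Upsilon_t(f_t(w))=y|f_t'(w)|$. As long as $z\in H_t$,
\begin{equation}
dZ_t=\frac{2\,dt}{Z_t}-dW_t,\quad
\partial_t\log|g_t'|=-\re\frac2{Z_t^2},\quad
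\partial_t\log\Upsilon_t=-\frac{4(\im Z_t)^2}{|Z_t|^4}. \label{flow}
\end{equation}
For $t\le1$ one has $\im f_t(w)\le\sqrt{y^2+4}$ and
$|f_t(w)-w|\le C(1+\sup_{[0,1]}|W|)$. Together with the Schwarz lemma this gives
\begin{equation}
|f_t'(w)|\le\frac{\sqrt{y^2+4}}{y},\qquad
R^{-1}(1+r)\le|f_t(w)+i|\le R(1+r), \label{crude}
\end{equation}
where $R$ is a fixed multiple of $1+\sup_{[0,1]}|W|$.

\begin{theorem}[\cite{RS}, Theorem 4.1]\label{RSthm}
If $\gamma(t)=\lim_{y\downarrow0}f_t(iy)$ exists for every $t$ and is continuous
in $t$, then the chain is generated by $\gamma$.
\end{theorem}

\begin{definition}
Let $\cD_k$ consist of the intervals $[j4^{-k},(j+1)4^{-k}]$, $0\le j<4^k$,
which are said to have level $k$, and let $\cD=\bigcup_{k\ge0}\cD_k$. For
$J\in\cD_k$ let $t_J$ be its left endpoint, $y_J=2^{-k}$, and
\[
Q_J=J\times\{w:\ |x|\le y_J,\ y_J/2\le y\le y_J\},\qquad
\ell_J=2+y_J^{-1}\osc_JW.
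\]
For a univalent function $F$ on $\HH$ set
\[
z_J^F=F(f_{t_J}(iy_J)),\qquad D_J^F=y_J|(F\circ f_{t_J})'(iy_J)|.
\]
The superscript is omitted when $F$ is the identity.
\end{definition}

The boxes $Q_J$ have disjoint interiors. The next lemma is a form of the
distortion estimates in \cite[Section 3]{JL}.

\begin{lemma}\label{dist}
There is an absolute constant $c$ with the following property. If $t\in J$,
$y_J/2\le y\le y_J$ and $\ell=\ell_J+|w|/y_J$, then
\[
\ell^{-c}D_J^F\le y_J|(F\circ f_t)'(w)|\le\ell^cD_J^F,\qquad
|F(f_t(w))-z_J^F|\le\ell^cD_J^F.
\]
On $Q_J$ the factor $\ell^c$ can be replaced by $L_J:=\ell_J^{2c}$.
\end{lemma}

\begin{proof}
The univalent maps $\psi_t=F\circ g_t^{-1}$ satisfy
$\partial_t\psi_t(v)=-2\psi_t'(v)/(v-W_t)$ and
$|\psi_t''(v)/\psi_t'(v)|\le4/\im v$. Hence
$|\partial_t\log|\psi_t'(v)||\le10/(\im v)^2$. Fix $v=w+W_t$ and change the time
from $t$ to $t_J$. Then $|\psi'(v)|$ changes by a bounded factor, and $\psi(v)$
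moves by at most $Cy_J|\psi_{t_J}'(v)|$. The hyperbolic distance from $v$ to
$W_{t_J}+iy_J$ is at most $C\log\ell$, so Koebe's distortion and growth theorems
give the inequalities. On $Q_J$ we have $\ell\le\ell_J+2\le\ell_J^2$.
\end{proof}

We now describe the drivers. On a filtered probability space satisfying the
usual conditions, let
\[
W_t=M_t+\int_0^t\mu_s\,ds,\qquad\langle M\rangle_t=\int_0^t\kappa_s\,ds,
\]
where $M$ is a continuous local martingale with $M_0=0$, and $\kappa,\mu$ are
progressively measurable. Our assumptions are:
\begin{description}
\item[(H1)] $a\le\kappa_t\le b$, for constants $a\ge0$ and $0<b<8$;
\item[(H2)] $\int_0^T\mu_t^2\,dt<\infty$ almost surely, for every $T$.
\end{description}
By Brownian scaling it is enough to prove almost sure statements on $[0,1]$. By
stopping the drift we may then replace (H2) by
\begin{description}
\item[(H2')] $\int_0^1\mu_t^2\,dt\le n_0$ for a constant $n_0$.
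\end{description}
Under (H1) and (H2') every moment of $R$ is bounded in terms of $b$ and $n_0$.
The exponential martingale inequality and the Borel--Cantelli lemma give, for
$J\in\cD_k$ and $m>0$,
\begin{equation}
\E[\ell_J^m\mid\cF_{t_J}]\le C_m,\qquad
\ell_J\le C(\omega)(k+1)\quad\text{a.s.} \label{mod}
\end{equation}

Let $\cP(a,b)$ be the set of laws on $C[0,1]$ of drivers satisfying (H1) with
$\mu=0$. This is the family of uncertain volatility laws associated with
$G$-Brownian motion, see \cite{DHP}. A law with $W_0=0$ belongs to it exactly
when $W$ is a martingale and $W_t^2-at$ and $bt-W_t^2$ are submartingales. With
the Burkholder--Davis--Gundy inequality, this shows that $\cP(a,b)$ is weakly
compact. It also shows the following. If (H1) holds with $\mu=0$ and $I\in\cD$,
then the conditional law of
\begin{equation}
W^I_s=y_I^{-1}\big(W_{t_I+y_I^2s}-W_{t_I}\big),\qquad 0\le s\le1, \label{resc}
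\end{equation}
given $\cF_{t_I}$ belongs to $\cP(a,b)$ almost surely.

\section{A priori estimates}

In this section (H1) and (H2') are in force and $t\le1$. For a nonnegative
$\Psi\in C^2(\HH)$ we write
\[
[\Psi]=\Psi+r|\partial_x\Psi|+y|\partial_y\Psi|+r^2|\partial_x^2\Psi|.
\]
Choose an even $\chi\in C_c^\infty(\mathbb R)$, equal to $1$ near $0$ and
nonincreasing on $[0,\infty)$. Set
$\chi_n(w)=\chi(n^{-1}\log y)\chi(n^{-1}\log r)$. Then
$\chi_n\in C_c^\infty(\HH)$, $\chi_n\uparrow1$, and $\chi_n=1$ on any given
compact set for large $n$. Uniformly in $n$,
\begin{equation}
[\chi_n]+y|\nabla\chi_n|+y^2|\nabla^2\chi_n|\le C. \label{cut}
\end{equation}

The first lemma is a weighted form of the convexity of means along rays, which
goes back to Hardy, Ingham \& P\'olya \cite{HIP}.

\begin{lemma}\label{hardy}
Let $p>0$ and $S_p=(p+1)/(p+2)$. Let $V>0$ be smooth on $\HH$, with $\log V$
subharmonic and $\int_\HH Vy^p\,dA<\infty$. Then
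\[
\int_\HH S\,Vy^p\,dA\le S_p\int_\HH Vy^p\,dA.
\]
\end{lemma}

\begin{proof}
The function $Vr^{p+2}$ has a subharmonic logarithm, so it is subharmonic. With
$U=\sin^{p+2}\theta$ we therefore have $\int Vr^{p+2}\Delta(\chi_nU)\,dA\ge0$.
By (\ref{cut}), $r^{p+2}|\Delta(\chi_nU)|\le Cr^{p+2}U/y^2=Cy^p$. Moreover,
\[
r^{p+2}\Delta U=(p+2)\,y^p\,\big(p+1-(p+2)S\big).
\]
The result follows by dominated convergence.
\end{proof}

Fix $q>0$ and a function $u>0$ on $\HH$ with $\log u$ harmonic. Then
$h_t(w)=u(f_t(w))|f_t'(w)|$ also has a harmonic logarithm. Define
\[
\Phi_t(\Psi)=\int_\HH h_t^q\,\Psi\,dA
=\int_{H_t}u(z)^q|g_t'(z)|^{2-q}\,\Psi(Z_t(z))\,dA(z)
\]
and
\[
\cL_\kappa\Psi=\frac\kappa2\partial_x^2\Psi
+\frac2{r^2}\Big(x\partial_x\Psi-y\partial_y\Psi-(2-q)(1-2S)\Psi\Big).
\]

\begin{lemma}\label{ito}
Let $T\le1$, $\Lambda\ge0$ and $e_t=\exp(-\Lambda\int_0^t\mu_s^2ds)$. Let
$\Psi\in C^2(\HH)$ be nonnegative, with
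$\E\int_0^T\Phi_t((r^{-2}+\mu_t^2)[\Psi])\,dt<\infty$. Then, as an identity in
$[0,\infty]$,
\[
\E[e_T\Phi_T(\Psi)]=\Phi_0(\Psi)+\E\int_0^Te_t\,
\Phi_t\big(\cL_{\kappa_t}\Psi-\mu_t\partial_x\Psi-\Lambda\mu_t^2\Psi\big)\,dt.
\]
\end{lemma}

\begin{proof}
First replace $\Psi$ by $\chi_n\Psi$, which is supported in $\{y\ge y_0\}$ for
some $y_0>0$. For fixed $z$ the function $\im Z_t$ decreases, and
$|\log|g_t'(z)||\le2/y_0^2$ until it reaches $y_0$. Apply It\^o's formula and
(\ref{flow}) to $e_t|g_t'(z)|^{2-q}(\chi_n\Psi)(Z_t(z))$, extended by zero after
that time. The integrand against $dM$ is bounded. Taking expectations and
integrating against $u^q\,dA$ gives the identity for $\chi_n\Psi$. By
(\ref{cut}), the function inside the last $\Phi_t$ is bounded in absolute value
by $C(r^{-2}+\mu_t^2)[\Psi]$, uniformly in $n$. This justifies Fubini's theorem
and the passage to the limit in that term. The other two terms converge
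monotonically.
\end{proof}

We shall use the weights $\Psi_{p,\beta}=y^pr^{-\beta}$. Differentiation gives
$r^2\cL_\kappa\Psi_{p,\beta}=A_\kappa^{p,\beta}(S)\Psi_{p,\beta}$, where
\begin{equation}
A_\kappa^{p,\beta}(S)=-2(2-q+\beta)(1-2S)-2p
+\frac{\kappa\beta}2\big(\beta+1-(\beta+2)S\big). \label{A}
\end{equation}
For $\sigma>0$ and $0<\beta<8/\sigma$ put
\[
q_\sigma(\beta)=(\beta+2)\Big(1-\frac{\sigma\beta}8\Big),\qquad
\zeta_\sigma(\beta)=\beta\Big(1-\frac{\sigma\beta}8\Big).
\]
These exponents satisfy
\begin{equation}
q_\sigma(\beta)+\zeta_\sigma(\beta)-2
=\frac{\sigma\beta}4\Big(\frac8\sigma-1-\beta\Big),\qquad
q_\sigma\Big(\frac8\sigma-1\Big)=1+\frac\sigma8. \label{sum}
\end{equation}
If $q=q_\sigma(\beta)$, then $2-q+\beta=\sigma\beta(\beta+2)/8$, and (\ref{A})
becomes
\begin{equation}
A_\kappa^{p,\beta}(S)=2\big(\beta-p-\zeta_\sigma(\beta)\big)
+\frac{(\kappa-\sigma)\beta}2\big(\beta+1-(\beta+2)S\big). \label{A2}
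\end{equation}
The last bracket is negative near $S=1$, which is the lack of convexity
mentioned in the introduction. However,
\begin{equation}
\beta+1-(\beta+2)S\ge\frac{\beta-p}{p+2}\qquad\text{for }0\le S\le S_p,
\label{br}
\end{equation}
and only these values of $S$ matter after integration. To see this, let
$\Psi=\Psi_{p,\beta}\,\varpi$, where $p>0$ and $\varpi>0$ is smooth with
$\log\varpi$ subharmonic. Suppose that $\Phi_t(\Psi/r^2)<\infty$. Since
(\ref{A}) is affine in $S$, Lemma \ref{hardy} with
$V=h_t^qr^{-\beta-2}\varpi$ gives
\begin{equation}
\Phi_t\big(A_\kappa^{p,\beta}(S)\Psi/r^2\big)
=A_\kappa^{p,\beta}(\bar S)\,\Phi_t(\Psi/r^2)
\quad\text{for some }\bar S\in[0,S_p]. \label{avg}
\end{equation}
The integrability needed here is not known beforehand. In both propositions
below we obtain it by changing an exponent in small steps.

\begin{proposition}\label{up}
Let $0<\beta<8/b$, $q=q_b(\beta)$, $0<\zeta<\min\{2,\zeta_b(\beta)\}$ and
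$p=\beta-\zeta$. There are constants $N$ and $C$, depending only on
$b,\beta,\zeta,n_0$, such that for $u(z)=|z+i|^{-N}$,
\begin{equation}
\E\int_0^1\Phi_t(y^pr^{-\beta-2})\,dt\le C. \label{upper}
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta=\zeta_b(\beta)-\zeta$. We first check that
\begin{equation}
A_\kappa^{p',\beta}(S)\le-2\eta\qquad
\text{for }p'\ge p,\ 0\le\kappa\le b,\ 0\le S\le S_{p'}. \label{neg}
\end{equation}
For $p'\le\beta$ this is immediate from (\ref{A2}) and (\ref{br}). For
$p'>\beta$ the same formulas bound the left side by
\[
-2(p'-\beta)-2\zeta_b(\beta)+\frac{b\beta}4(p'-\beta)
\le-2\zeta_b(\beta)\le-2\eta.
\]

Set $\varepsilon=\eta/2$ and $p_j=p+j\varepsilon$. Choose $m$ with
$p_m\ge q+\beta+2$, and then $N$ with $Nq>p_m+2$. Since $\zeta<2$, we have
$\Phi_0(\Psi_{p_j,\beta})<\infty$ for $0\le j\le m$. Define
\[
\mathcal N_j=\E\int_0^1\Phi_t\big((r^{-2}+\mu_t^2)\Psi_{p_j,\beta}\big)\,dt.
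\]
By (\ref{crude}),
$h_t^q(1+r^{-2})\Psi_{p_m,\beta}\le CR^{Nq}(1+r)^{p_m-Nq}$. Hence
$\mathcal N_m<\infty$.

Suppose that $\mathcal N_j<\infty$ for some $j\ge1$. For $\delta>0$ let
$\Psi=\Psi_{p_j,\beta}\,(y+\delta)^{-\varepsilon}$. Then
$[\Psi]\le C\Psi\le C\delta^{-\varepsilon}\Psi_{p_j,\beta}$, so Lemma \ref{ito}
applies. We have
\[
r^2\cL_\kappa\Psi
=\Big(A_\kappa^{p_j,\beta}(S)+\frac{2\varepsilon y}{y+\delta}\Big)\Psi,
\]
and $-\log(y+\delta)$ is subharmonic. Thus (\ref{avg}) and (\ref{neg}) give
\begin{equation}
\Phi_t(\cL_{\kappa_t}\Psi)\le-\eta\,\Phi_t(\Psi/r^2)\qquad
dt\otimes dP\text{-a.e.} \label{drift}
\end{equation}
Also,
$|\mu_t\partial_x\Psi|\le\beta|\mu_t|\Psi/r
\le\frac\eta2\Psi/r^2+\frac{\beta^2}{2\eta}\mu_t^2\Psi$.
Lemma \ref{ito} with $\Lambda=\frac{\beta^2}{2\eta}+\frac\eta2$ now yields
\[
\frac\eta2e^{-\Lambda n_0}\,\E\int_0^1\Phi_t\big((r^{-2}+\mu_t^2)\Psi\big)\,dt
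\le\Phi_0(\Psi)\le\Phi_0(\Psi_{p_{j-1},\beta}).
\]
Letting $\delta\downarrow0$ we get $\mathcal N_{j-1}\le C$. After $m$ steps we
reach (\ref{upper}).
\end{proof}

The estimate in the other direction allows an arbitrary univalent map $F$. In
Section 4 this map will represent the past of the curve.

\begin{proposition}\label{low}
Assume that $a>0$ and $\mu=0$. Let $1<q<1+a/8$, and let $F$ be univalent on
$\HH$. Then
\[
\sup_k\ \E\sum_{J\in\cD_k}(D_J^F\wedge1)^q=\infty.
\]
\end{proposition}

\begin{proof}
We suppose that the supremum is finite and derive a contradiction.

Step 1. Choice of exponents. By (\ref{sum}) there is $\beta\in(8/a-1,8/a)$ with
$q_a(\beta)=q$, and then $\zeta_a(\beta)<2-q$. Fix $\zeta$ with
$\zeta_a(\beta)<\zeta<\min\{2-q,\beta\}$. Put $p=\beta-\zeta\in(0,\beta)$ and
$\eta=\zeta-\zeta_a(\beta)$. We claim that
\begin{equation}
A_\kappa^{p,\beta'}(S)\ge2\eta\qquad
\text{for }\beta'\ge\beta,\ \kappa\ge a,\ 0\le S\le S_p. \label{pos}
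\end{equation}
For $\beta'=\beta$ this follows from (\ref{A2}) and (\ref{br}). The derivative
of $A_\kappa^{p,\beta'}(S)$ in $\beta'$, with $p$ and $q$ fixed, is affine in
$S$. Its values at $S=0$ and $S=S_p$ are
\[
-2+\frac\kappa2(2\beta'+1)\ge6-\frac a2>0,\qquad
\frac{4p+\kappa(2\beta'-p)}{2(p+2)}>0.
\]
This proves (\ref{pos}).

Step 2. Choice of $u$. Take a value $F_0$ omitted by $F$ and a branch
$\phi=\sqrt{F-F_0}$. The open sets $\phi(\HH)$ and $-\phi(\HH)$ are disjoint.
Hence $|\phi+\phi(i)|$ is bounded below by a positive multiple of
$1+|F-F_0|^{1/2}$. For small $c_1>0$, the function
$u_0=c_1|F'|\,|\phi+\phi(i)|^{-3}$ therefore satisfies
\[
u_0\le|F'|,\qquad\int_\HH u_0^2\,dA\le1.
\]
We take $u(z)=u_0(z)|z+i|^{-2}$. Then $\int h_t^2\,dA\le1$. The mean value
inequality for the subharmonic function $h_t^2$ gives
\begin{equation}
y\,h_t(w)\le1\wedge y|(F\circ f_t)'(w)|. \label{hb}
\end{equation}
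Write $\Psi=\Psi_{p,\beta}$, so that $\Psi\le r^{-\zeta}$. By H\"older's
inequality, (\ref{crude}) and $0<\zeta<2-q$,
\[
\Phi_t(\Psi)\le\Big(\int_\HH\big(|f_t+i|^{-2q}r^{-\zeta}\big)^{\frac2{2-q}}
dA\Big)^{\frac{2-q}2}\le CR^{2q}.
\]
In particular,
\begin{equation}
\sup_{t\le1}\E\,\Phi_t(\Psi)<\infty. \label{mass}
\end{equation}
Finally, Koebe's theorems give $|F'|\ge y/C$ and $|F|\le Cy^{-2}$ on
$\{|x|\le y\le1\}$. So $u\ge y^4/C$ there, and
\begin{equation}
\Phi_0(\Psi_{p,\beta'})=\infty\qquad
\text{for }\beta'\ge\bar\beta:=p+4q+2. \label{inf}
\end{equation}

Step 3. We prove that $\E\int_0^1\Phi_t(\Psi/r^2)\,dt<\infty$.

We begin with a cone $\{S\ge s\}$, where $s>0$. Its part with $y>1$ is
controlled by (\ref{mass}). Split the rest into the sets
$\{t\in J,\ y_J/2\le y\le y_J,\ S\ge s\}$, whose volumes are at most $C_sy_J^4$.
By (\ref{hb}), Lemma \ref{dist} and (\ref{mod}),
\begin{equation}
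\E\int_0^1\Phi_t(1_{\{S\ge s\}}\Psi/r^2)\,dt
\le C+C_s\sum_k2^{-k(2-q-\zeta)}\,\E\sum_{J\in\cD_k}(D_J^F\wedge1)^q. \label{cone}
\end{equation}
The right side is finite by our supposition.

To reach the boundary, write $\Psi=y^{-\zeta}v$ with $v=\sin^\beta\theta$. Let
$\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $[0,1]$ and
$\vartheta=1$ on $[2,\infty)$. Put
$\Gamma(v)=\int_0^v\vartheta(v'/\delta)\,dv'$ and
$\Psi_\delta=y^{-\zeta}\Gamma(v)$. Then $\Psi_\delta\uparrow\Psi$ as
$\delta\downarrow0$. Since $[\Psi_\delta]\le C_\delta1_{\{v\ge\delta\}}\Psi$,
Lemma \ref{ito} applies to $\Psi_\delta$ by (\ref{cone}). The chain rule gives
\[
\cL_\kappa\Psi_\delta=\Gamma'(v)\cL_\kappa\Psi
+\frac\kappa2y^{-\zeta}\Gamma''(v)(\partial_xv)^2
+\frac{2\big(v\Gamma'(v)-\Gamma(v)\big)}{y^\zeta r^2}
\big((2-q)(1-2S)-\zeta\big).
\]
Here $\Gamma''\ge0$ and $0\le\Gamma(v)\le v\Gamma'(v)\le v$. Define
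$s\in(0,1/2)$ by $(2-q)(1-2s)=\zeta$, and note that $s<S_p$. For $S\le s$ the
last two terms are nonnegative, and the first is at least
$2\eta\Psi_\delta/r^2$ by (\ref{pos}). Consequently,
\[
\cL_{\kappa_t}\Psi_\delta\ge2\eta\Psi_\delta/r^2-C1_{\{S\ge s\}}\Psi/r^2
\]
on $\HH$, with $C$ independent of $\delta$. Lemma \ref{ito}, (\ref{mass}) and
(\ref{cone}) now bound $\E\int_0^1\Phi_t(\Psi_\delta/r^2)\,dt$ uniformly in
$\delta$. The claim follows by monotone convergence.

Step 4. We increase the singularity at the origin. Let
$\beta\le\beta'\le\bar\beta$ and $0<T\le1$, and suppose that
\begin{equation}
\E\int_0^T\Phi_t(\Psi_{p,\beta'}/r^2)\,dt<\infty. \label{ind}
\end{equation}
For $\delta>0$ and $0<\varepsilon\le1$ let
$\tilde\Psi=\Psi_{p,\beta'}|w+i\delta|^{-\varepsilon}$. Since
$|w+i\delta|\ge r$,
\[
r^2\cL_{\kappa_t}\tilde\Psi\ge
\big(A_{\kappa_t}^{p,\beta'}(S)-C_1\varepsilon\big)\tilde\Psi,
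\]
where $C_1$ depends only on $b$ and $\bar\beta$. Fix $\varepsilon$ with
$C_1\varepsilon\le\eta$. By (\ref{ind}) we may apply Lemma \ref{ito} and
(\ref{avg}) to $\tilde\Psi$. With (\ref{pos}) they give, for $T/2\le t\le T$,
\[
\Phi_0(\tilde\Psi)+\eta\,\E\int_0^{T/2}\Phi_\tau(\tilde\Psi/r^2)\,d\tau
\le\E\,\Phi_t(\tilde\Psi).
\]
Considering $r\le1$ and $r\ge1$ separately, we see that
$\tilde\Psi\le\Psi_{p,\beta'}/r^2+\Psi$. By (\ref{ind}) and (\ref{mass}), the
average of the right side over $t\in[T/2,T]$ is bounded independently of
$\delta$. Letting $\delta\downarrow0$, we find that
$\Phi_0(\Psi_{p,\beta'+\varepsilon})<\infty$ and that (\ref{ind}) holds for the
pair $(\beta'+\varepsilon,T/2)$.

By Step 3 we can start from the pair $(\beta,1)$. Finitely many repetitions then
contradict (\ref{inf}).
\end{proof}

\section{Regularity and dimension of the trace}

We first compare the regularity of the trace with that of SLE$_b$.

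\begin{theorem}\label{T1}
Assume (H1) and (H2). Almost surely, the chain is generated by a curve $\gamma$.
On every interval $[0,T]$ this curve has finite $q$-variation for all $q>1+b/8$,
and it is H\"older continuous of every order less than the number $\alpha(b)$
in (\ref{alpha}).
\end{theorem}

\begin{proof}
We work on $[0,1]$ under (H2'). Let $0<\beta<8/b-1$. Then $q=q_b(\beta)>1$, by
concavity in $\beta$. By (\ref{sum}) we can choose $\zeta$ as in Proposition
\ref{up} with $q+\zeta>2$. The integral in (\ref{upper}) is finite almost
surely. By (\ref{crude}), $u\circ f_t$ has a positive random lower bound on the
union of the boxes $Q_J$. Lemma \ref{dist} therefore gives
\[
\sum_{J\in\cD}y_J^{2-q-\zeta}(D_J/L_J)^q<\infty\quad\text{a.s.}
\]
By (\ref{mod}), for every $0<\lambda<(q+\zeta-2)/q$,
\begin{equation}
\Big(\sum_{J\in\cD_k}(L_JD_J)^q\Big)^{1/q}\le C(\omega)2^{-\lambda k}.
\label{level}
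\end{equation}
For $t\in J$ and $y_J/2\le y\le y_J$ we have $|f_t(iy)-z_J|\le L_JD_J$. So
$f_t(iy)$ converges uniformly in $t$ as $y\downarrow0$, and Theorem \ref{RSthm}
provides the trace. For $I\in\cD_k$ the same bound gives
\[
\osc_I\gamma\le6\sum_{j\ge k}\ \max_{J\in\cD_j,\,J\subset I}L_JD_J.
\]
By Minkowski's inequality and (\ref{level}),
\begin{equation}
O_k:=\Big(\sum_{I\in\cD_k}(\osc_I\gamma)^q\Big)^{1/q}
\le C(\omega)2^{-\lambda k}. \label{Ok}
\end{equation}

Up to its endpoints, any subinterval of $[0,1]$ is the union of the maximal
members of $\cD$ that it contains. There are at most six of them at each level.
Hence, for every partition $(t_i)$,
\[
\Big(\sum_i|\gamma(t_{i+1})-\gamma(t_i)|^q\Big)^{1/q}\le6\sum_kO_k<\infty.
\]
As $\beta\uparrow8/b-1$ we have $q\to1+b/8$, which proves the assertion on
variation.

Estimate (\ref{Ok}) also shows that $\gamma$ is H\"older continuous of order
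$\lambda/2$. If $b\le1$, take $\beta=4/b$. Then $\zeta_b(\beta)=2/b\ge2$, so
$\zeta$ can approach $2$ and $\lambda/2$ can approach $1/2$. If $b>1$, then
$\zeta_b(\beta)\le2/b<2$, so $\zeta$ can approach $\zeta_b(\beta)$. With
$v=2-b\beta/8$ one computes
\[
\frac{q_b(\beta)+\zeta_b(\beta)-2}{2q_b(\beta)}
=1-\frac{b}{24+2b-8v-(16+2b)/v}.
\]
The choice $v=\frac12\sqrt{8+b}$ corresponds to a value $\beta\in(0,8/b-1)$ and
gives $\alpha(b)$.
\end{proof}

Our second result extends Beffara's theorem.

\begin{theorem}\label{T2}
Assume (H1) and (H2). Then (\ref{main}) holds almost surely.
\end{theorem}

\begin{proof}
A curve of finite $q$-variation has dimension at most $q$, so the upper bound
follows from Theorem \ref{T1}. For $a=0$ the lower bound holds because $\gamma$
is not constant on any interval. Let $a>0$. We work on $[0,1]$ under (H2').
Since $\int_0^1\mu_t^2/\kappa_t\,dt\le n_0/a$, Girsanov's theorem allows us to
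assume that $\mu=0$.

Fix $1<q<1+a/8$. It suffices to show that $\dim\gamma(I)\ge q$ almost surely for
each $I\in\cD$. By a cover of $I$ we mean a finite subfamily of $\cD$ whose
union is $I$. Its cost is the sum of $D_J^q$ over its members. Let
$\mathcal C_I$ be the infimum of the costs of all covers of $I$. This random
variable is measurable at the right endpoint of $I$.

Step 1. We make Proposition \ref{low} uniform.

Let $\mathcal U$ be the compact family of univalent maps $F$ on $\HH$ with
$F(i)=0$ and $|F'(i)|=1$. For $(F,P)\in\mathcal U\times\cP(a,b)$ and integers
$k,K\ge1$, set
\[
\Sigma_{k,K}(F,P)=\E_P\sum_{J\in\cD_k}(D_J^F\wedge1)^q\,
1\{D_{J'}^F>1/K\text{ for all }J'\in\cD\text{ with }J'\supset J\}.
\]
Each $D_J^F$ is jointly continuous in $F$ and the driving path. Hence
$\Sigma_{k,K}$ is lower semicontinuous, and it is nondecreasing in $K$. By
Proposition \ref{low} and monotone convergence, the open sets
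$\{\Sigma_{k,K}>2\}$ cover $\mathcal U\times\cP(a,b)$. By compactness there is
one $K$ such that $\max_{k\le K}\Sigma_{k,K}>2$ everywhere.

Given $I\in\cD$, apply this to the conditional law of the driver $W^I$ in
(\ref{resc}) and to the $\cF_{t_I}$-measurable map
$F(w)=(f_{t_I}(y_Iw)-z_I)/D_I$. By the flow property and scaling, the numbers
$D^F$ for this driver are the ratios $D_J/D_I$ with $J\subset I$. We obtain an
$\cF_{t_I}$-measurable $k_I\in\{1,\dots,K\}$ and $\cF_{t_J}$-measurable weights
$\rho_{I,J}$. They vanish unless $J\subset I$ lies $k_I$ levels below $I$, and
they satisfy
\begin{gather}
0\le\rho_{I,J}\le1\wedge(D_J/D_I)^q,\qquad
\E\Big[\sum_J\rho_{I,J}\,\Big|\,\cF_{t_I}\Big]\ge2, \label{rho1}\\
\rho_{I,J}>0\quad\Longrightarrow\quad
D_{J'}>D_I/K\ \text{ whenever }J\subset J'\subset I. \label{rho2}
\end{gather}

Step 2. With $c_0=16^{-K}$, we show that
\begin{equation}
P(\mathcal C_I>0\mid\cF_{t_I})\ge c_0\qquad\text{for all }I\in\cD. \label{surv}
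\end{equation}
Recursions for minimal covers are familiar for independent random
constructions, see \cite{Fa}. Here the order of time takes the place of
independence.

Fix $n$. Let $\mathcal C_I^n$ be the least cost of a cover of $I$ by intervals
of level at most $n$, and let it be $\infty$ if there is no such cover. Put
$X_I=1\wedge(K^q\mathcal C_I^n/D_I^q)$. Consider such a cover of $I$. If one of
its members contains some $J$ with $\rho_{I,J}>0$, its cost is at least
$(D_I/K)^q$ by (\ref{rho2}). Otherwise it includes a cover of each of these
intervals $J$. By (\ref{rho1}) it follows that
\begin{equation}
X_I\ge1\wedge\sum_J\rho_{I,J}X_J. \label{rec}
\end{equation}

We prove $\E[X_I\mid\cF_{t_I}]\ge c_0$ by downward induction on the level of
$I$. At levels greater than $n$ we have $X_I=1$. Assume the bound for all
$J\subsetneq I$, and set
\[
X_J'=\frac{c_0X_J}{\E[X_J\mid\cF_{t_J}]}\le X_J.
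\]
This variable is measurable at the right endpoint of $J$, and
$\E[X_J'\mid\cF_{t_J}]=c_0$. For distinct $J,J'\subset I$ of the same level,
conditioning at the later left endpoint gives
$\E[X_J'X_{J'}'\mid\cF_{t_I}]=c_0^2$. For numbers $x_j\in[0,1]$ one has
$1\wedge\sum x_j\ge\sum x_j-\sum_{j<j'}x_jx_{j'}$. We apply this to the at most
$4^K$ nonzero numbers $\rho_{I,J}X_J'$. By (\ref{rho1}) and (\ref{rec}),
\[
\E[X_I\mid\cF_{t_I}]\ge2c_0-16^Kc_0^2=c_0.
\]
This completes the induction. Since $\mathcal C_I^n\downarrow\mathcal C_I$,
letting $n\to\infty$ gives (\ref{surv}).

Step 3. We show that almost surely $\mathcal C_I>0$ implies
$\dim\gamma(I)\ge q$.

Fix a path for which the second bound in (\ref{mod}) holds and
$D_J\le C2^{-\lambda k}$ on $\cD_k$ for some $\lambda>0$. By (\ref{level}),
almost every path is of this kind. Let $\mathcal B$ be a disc with centre $\xi$
and small radius $\varepsilon<D_I$. In this step $\Lambda$ stands for a power of
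$\log(1/\varepsilon)$. The power may change from line to line and does not
depend on $\xi$.

Let $t\in I$ and $\gamma(t)\in\mathcal B$. Choose nested intervals $J_j\in\cD_j$
containing $t$, starting from $I$. Let $k$ be the last index with
$D_{J_k}>\varepsilon$. Then $k\le C\log(1/\varepsilon)$, and Lemma \ref{dist}
gives $D_{J_k}\le2L_{J_k}D_{J_{k+1}}\le\Lambda\varepsilon$. Since
$z_{J_j}\to\gamma(t)$,
\[
|\gamma(t)-z_{J_k}|\le\sum_{j\ge k}L_{J_j}D_{J_j}
\le C\sum_{j\ge0}(j+1)^{2c}\min\{\Lambda\varepsilon,2^{-\lambda j}\}
\le\Lambda\varepsilon.
\]
Let $\mathcal G$ be the family of all intervals $J_k$ obtained in this way. For
$J\in\mathcal G$ and $(\tau,w)\in Q_J$, Lemma \ref{dist} shows that
$z=f_\tau(w)$ satisfies
\[
|z-\xi|\le\Lambda\varepsilon,\qquad
\varepsilon/\Lambda\le\Upsilon_\tau(z)\le\Lambda\varepsilon.
\]
The boxes $Q_J$ have volume $y_J^4$ and disjoint interiors. Changing variables
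and using (\ref{flow}), we get
\begin{align*}
\frac{\varepsilon^2}{\Lambda}\,\#\mathcal G
&\le\sum_{J\in\mathcal G}\int_{Q_J}|f_\tau'(w)|^2\,\frac{4y^2}{r^4}\,
dA(w)\,d\tau\\
&\le\int_{|z-\xi|\le\Lambda\varepsilon}\int_{\{\tau:\,z\in H_\tau\}}
1_{\{\varepsilon/\Lambda\le\Upsilon_\tau(z)\le\Lambda\varepsilon\}}
\big(-\partial_\tau\log\Upsilon_\tau(z)\big)\,d\tau\,dA(z)
\le\Lambda\varepsilon^2.
\end{align*}
Thus $\#\mathcal G\le\Lambda$. The intervals of $\mathcal G$ contain
$I\cap\gamma^{-1}(\mathcal B)$, and their total cost is at most
$\Lambda\varepsilon^q$.

If $\dim\gamma(I)<q'<q$, the compact set $\gamma(I)$ is covered by finitely many
discs whose radii $\varepsilon_i$ make $\sum\varepsilon_i^{q'}$ arbitrarily
small. Since $\Lambda\varepsilon^q\le\varepsilon^{q'}$ for small $\varepsilon$,
this forces $\mathcal C_I=0$.

Step 4. Divide $I$ into its $4^m$ subintervals $J$ lying $m$ levels below it. By
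Step 3, almost surely on the event $\{\dim\gamma(I)<q\}$ all of them have
$\mathcal C_J=0$. By (\ref{surv}) and successive conditioning, this has
probability at most $(1-c_0)^{4^m}$. Letting $m\to\infty$ completes the proof.
\end{proof}

Localizing the two bounds identifies the dimension.

\begin{theorem}\label{T3}
Assume (H1) and (H2), and let $\kappa$ have continuous paths. Then almost
surely, for all $T>0$,
\[
\dim\gamma[0,T]=1+\frac18\max_{0\le t\le T}\kappa_t.
\]
\end{theorem}

\begin{proof}
For rational $b'\in(0,8)$, the driver
$\int1_{\{\kappa\le b'\}}dM+\int\mu\,dt$ has diffusivity at most $b'$. It
agrees with $W$ until $\kappa$ first exceeds $b'$. Theorem \ref{T2} for these
drivers gives the upper bound.

For the lower bound, enlarge the space to carry an independent Brownian motion
$B'$. For rational $s\ge0$ and $a'\in(0,b)$, the driver
\[
\tilde W_t=W_{s+t}-W_s+\int_s^{s+t}\sqrt{(a'-\kappa_\tau)^+}\,dB'_\tau
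\]
has diffusivity in $[a',b]$. Let $\tilde\gamma$ be its trace. Since $1+a'/8>1$,
Theorem \ref{T2} gives $\dim(\tilde\gamma[0,t]\cap\HH)\ge1+a'/8$ for all $t>0$.
If $\kappa\ge a'$ on $[s,s+t]$, then $\tilde W=W_{s+\cdot}-W_s$ on $[0,t]$. In
that case $\gamma[s,s+t]$ contains $f_s(\tilde\gamma[0,t]\cap\HH)$, and $f_s$
preserves the dimension of subsets of $\HH$. By continuity, such an interval
exists in $[0,T]$ whenever $a'<\max_{[0,T]}\kappa$. If the maximum is zero, the
lower bound is the case $a=0$ of Theorem \ref{T2}.
\end{proof}

For measurable $\kappa$ one might expect the same formula with an essential
supremum. In fact the lower bound in (\ref{main}) can be attained even when
$\kappa_t$ is close to $b$ most of the time.

\begin{proposition}\label{Ex}
Let $b=11/10$ and $\varepsilon_0>0$. There is $P\in\cP(1,b)$ such that
$\E_P\int_0^1\kappa_t\,dt\ge b-\varepsilon_0$ and $\dim\gamma[0,1]=9/8$ almost
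surely.
\end{proposition}

\begin{proof}
We raise the diffusivity only at times when $f_t'$ is small near the origin. Let
$\nu=0.78$, so that $7/9<\nu<4/(4+b)$, and put
\[
\Theta_n(t)=\max_{1/n\le y\le1}y^{-\nu}|f_t'(iy)|,\qquad
\Theta(t)=\sup_n\Theta_n(t).
\]

Step 1. Such times are typical under every law. Take $\beta$ close to $8/b$ and
$q=q_b(\beta)$. Then $\zeta_b(\beta)/q=\beta/(\beta+2)>\nu$, so Proposition
\ref{up} applies with $\zeta=\nu q$. Koebe's theorem and (\ref{crude}) give
$\Theta(t)^q\le CR^{Nq}\Phi_t(y^pr^{-\beta-2})$. By Markov's inequality there is
$\Lambda_0$ such that
\[
(dt\otimes P)\{\Theta(t)>\Lambda_0\}\le\varepsilon_0\qquad
\text{for all }P\in\cP(1,b).
\]

Step 2. Construction of $P$. Let $\vartheta:[0,\infty)\to[1,b]$ be continuous,
equal to $b$ on $[0,\Lambda_0]$ and to $1$ on $[\Lambda_0+1,\infty)$. The
equation $dW_t=\sqrt{\vartheta(\Theta_n(t))}\,dB_t$ has a bounded, continuous,
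nonanticipating coefficient. It therefore has a weak solution
\cite[Theorem IV.2.2]{IW}, whose law $P_n$ lies in $\cP(1,b)$. Let $P$ be a
limit point of $(P_n)$. By Step 1, $\E_{P_n}W_1^2\ge b-\varepsilon_0$, and so
$\E_P\int_0^1\kappa_t\,dt\ge b-\varepsilon_0$.

Fix $m$ and let $\xi_t=1\wedge(\Theta_m(t)-\Lambda_0-1)^+$. The functional
$P'\mapsto\E_{P'}\int_0^1\xi_t(\kappa_t-1)\,dt$ is continuous on $\cP(1,b)$.
Indeed, by tightness it is the uniform limit, as the mesh tends to zero, of the
continuous functionals
\[
\E_{P'}\sum_j\xi_{t_j}\big((W_{t_{j+1}}-W_{t_j})^2-(t_{j+1}-t_j)\big).
\]
It vanishes at $P_n$ for $n\ge m$, and hence at $P$. Since $m$ is arbitrary,
\begin{equation}
\kappa_t>1\quad\Longrightarrow\quad\Theta(t)\le\Lambda_0+1,\qquad
dt\otimes P\text{-a.e.} \label{good}
\end{equation}

Step 3. The dimension under $P$. We repeat the proof of Proposition \ref{up} with
the exponents belonging to diffusivity $1$. Take $\beta<7$ close to $7$,
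$q=q_1(\beta)$, and $\zeta<\zeta_1(\beta)$ close to $\zeta_1(\beta)$. Since
$q_1(7)=9/8$ and $\zeta_1(7)=7/8$, we can arrange that
\[
q+\zeta>2,\qquad\zeta<\nu q,\qquad p=\beta-\zeta>3q.
\]
Inequality (\ref{drift}) holds when $\kappa_t=1$. When $\kappa_t>1$ it holds
with the additional term $C\Phi_t(\Psi_{p_{j-1},\beta}/r^2)$, where $C$ does not
depend on $\delta$. At these times (\ref{good}) and Koebe's theorem give
$|f_t'(w)|\le Cr^\nu\sin^{-3}\theta$ for $r\le1$. So the region $r\le1$
contributes at most $C\int_0^1r^{\nu q-\zeta-1}dr<\infty$ to the additional
term. By (\ref{crude}), the region $r\ge1$ contributes at most $CR^{Nq}$.

The induction therefore goes through, and (\ref{upper}) holds for these
exponents. As in the proof of Theorem \ref{T1}, $\gamma$ has finite
$q$-variation. Letting $\beta\uparrow7$ gives $\dim\gamma[0,1]\le9/8$. The
reverse inequality follows from Theorem \ref{T2}.
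\end{proof}

\begin{remark}
By \cite{Be,FT,JL}, the constant choices $\kappa_t\equiv a$ and
$\kappa_t\equiv b$ show that no exponent in Theorems \ref{T1} and \ref{T2} can
be improved. The assumption $b<8$ is used to find $\beta\in(0,8/b-1)$, and we
make no claim for $b\ge8$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} Beffara, V. (2008) \emph{The dimension of the SLE curves}, Ann.
Probab., 36: 1421--1452.

\bibitem{CF} Chen, Z.-Q. and Fukushima, M. (2018) \emph{Stochastic
Komatu--Loewner evolutions and BMD domain constant}, Stochastic Process. Appl.,
128: 545--594.

\bibitem{DHP} Denis, L., Hu, M. and Peng, S. (2011) \emph{Function spaces and
capacity related to a sublinear expectation: application to $G$-Brownian motion
paths}, Potential Anal., 34: 139--161.

\bibitem{Fa} Falconer, K. J. (1986) \emph{Random fractals}, Math. Proc.
Cambridge Philos. Soc., 100: 559--582.

\bibitem{FS} Friz, P. K. and Shekhar, A. (2017) \emph{On the existence of SLE
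trace: finite energy drivers and non-constant $\kappa$}, Probab. Theory Related
Fields, 169: 353--376.

\bibitem{FT} Friz, P. K. and Tran, H. (2017) \emph{On the regularity of SLE
trace}, Forum Math. Sigma, 5: e19.

\bibitem{HIP} Hardy, G. H., Ingham, A. E. and P\'olya, G. (1927) \emph{Theorems
concerning mean values of analytic functions}, Proc. Roy. Soc. London Ser. A,
113: 542--569.

\bibitem{IW} Ikeda, N. and Watanabe, S. (1989) \emph{Stochastic Differential
Equations and Diffusion Processes}, 2nd ed., North-Holland.

\bibitem{JL} Johansson Viklund, F. and Lawler, G. F. (2011) \emph{Optimal
H\"older exponent for the SLE path}, Duke Math. J., 159: 351--383.

\bibitem{La} Lawler, G. F. (2005) \emph{Conformally Invariant Processes in the
Plane}, American Mathematical Society.

\bibitem{La09} Lawler, G. F. (2007) \emph{Dimension and natural parametrization
for SLE curves}, arXiv:0712.3263.

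\bibitem{LS} Lawler, G. F. and Sheffield, S. (2011) \emph{A natural
parametrization for the Schramm--Loewner evolution}, Ann. Probab., 39:
1896--1937.

\bibitem{Li} Lind, J. (2008) \emph{H\"older regularity of the SLE trace}, Trans.
Amer. Math. Soc., 360: 3557--3578.

\bibitem{MSY} Margarint, V., Shekhar, A. and Yuan, Y. (2021) \emph{On Loewner
chains driven by semimartingales and complex Bessel-type SDEs},
arXiv:2106.15429.

\bibitem{RS} Rohde, S. and Schramm, O. (2005) \emph{Basic properties of SLE},
Ann. of Math., 161: 883--924.

\bibitem{Sc} Schramm, O. (2000) \emph{Scaling limits of loop-erased random walks
and uniform spanning trees}, Israel J. Math., 118: 221--288.

\bibitem{Yu} Yuan, Y. (2021) \emph{Refined regularity of SLE}, arXiv:2109.12992.

\end{thebibliography}
\end{document}
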